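# Inserting a single Cs atom into a Rb condensate with efficiency approaching unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show theoretically that a single Cs atom can be inserted into a trapped Rb condensate with an efficiency arbitrarily close to one, at fixed density, scattering length and three-body loss coefficient. Success here requires that the atom survives and that atom and gas end in their joint ground state. The atom first prepares its own dressing cloud from the dilute edge of the gas and only then enters. For a flat gas we construct sequences that leave no phonons, determine the smallest error at long durations, and show that every one-way approach has a finite error. Unit efficiency is also derived for the full many-body dynamics of a flat gas and, in Bogoliubov theory, for any three-dimensional harmonic trap.

## 1 Introduction

A single atom in a Bose-Einstein condensate (BEC) is an elementary impurity system, of interest for polaron physics [1] and as a local probe [2]. Spethmann et al. inserted single Cs atoms into a thermal Rb gas with an efficiency of almost 80% [3]. The atoms arrived at a few µK and were then cooled by the gas [4]. Later experiments captured 85% of the incoming atoms in a thermal cloud and 74% in a BEC, and achieved deterministic immersion with a species-selective lattice [5]. Single atoms have also been held in a bath by a tweezer [6] and dragged through it by an accelerated lattice [7].

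These efficiencies count atoms regardless of their final state. Reaching the ground state is harder, because fast entry excites the gas while slow entry exposes the atom to three-body recombination. Sudden entry [8], coupling ramps [9] and optimized transport [10] have been studied theoretically. The closest optimization concerns the decoupling of a qubit from a bosonic bath, where a cost of the form (3) below was minimized numerically [11]. To our knowledge, the best possible insertion efficiency in the presence of loss has not been determined.

Our approach uses the fact that the force on the gas is linear in the Rb density at the atom, whereas the loss is quadratic. An atom at the edge can therefore drive the collective modes weakly, for a long time and at almost no risk, until they form its dressing cloud. We call this pre-dressing. Related ideas underlie interaction-free measurement [12] and acoustic time reversal [13]. In control theory, steering at vanishing quadratic cost is known for classes of linear systems [14] and for quantum systems with non-degenerate transitions [15]. The new elements here are the insertion scheme, its sharp error law, and proofs of unit efficiency that need no non-degeneracy of transitions.

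All results are analytical. We report no experiment or simulation, and we assume that the atom and the gas have been prepared separately beforehand.

We first define the model and derive the efficiency limit of an extended gas and of one-way sequences. We then show how an optical potential relaxes this limit. Finally, we remove the limit for trapped gases, with the position of the atom as the only control.

## 2 Rb gas and single atom

We set $\hbar=1$. Until Sect. 5.4 the Rb gas is a sheet, frozen in the ground state of a harmonic trap along $z$ with oscillator length $\ell$. A species-selective trap holds the Cs atom at height $z$, where the Rb density is reduced by the factor $\lambda=e^{-z^2/\ell^2}$. Elastic collisions involve one Rb atom and recombination involves two. As long as no loss occurs, the unnormalized state therefore evolves with

$$H=H_0+\lambda V-\tfrac i2\lambda^2\Lambda .\tag{1}$$

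Here $H_0$ describes the separated systems, $V$ their interaction and $\Lambda\ge0$ the loss. The initial state is the ground state $\Psi_0$ of $H_0$.

Let $s$ be the time remaining until the end. A *sequence* of duration $T$ is a piecewise continuous function $\lambda(s)\in[0,1]$ on $0<s<T$, after which the atom is placed at $z=0$. We put $\lambda=0$ for $s>T$ and $\lambda=1$ for $s<0$. A sequence is *one-way* if the atom never retreats, so that $\lambda$ is monotonic. This covers sudden entry, adiabatic ramps and direct transport.

If $\Psi$ is the final state and $\Psi_1$ the ground state of $H_0+V$, the efficiency and the error are

$$F=|\langle\Psi_1|\Psi\rangle|^2,\qquad E=-\ln F .$$

The survival probability is at least $F$.

For quantitative results we use Bogoliubov theory for a pinned atom. Then $H_0=\sum_j\omega_jb_j^\dagger b_j$ and, up to a constant, $V=\sum_jg_j(b_j+b_j^\dagger)$. The operator $\Lambda$ is replaced by the central loss rate $\Gamma$. Define

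$$\hat\lambda(\omega)=\int_0^\infty\lambda(s)e^{i\omega s}ds,\qquad\varphi(\omega)=1+i\omega\hat\lambda(\omega).\tag{2}$$

Mode $j$ ends in a coherent state of amplitude $-ig_j\hat\lambda(\omega_j)^*$, while its amplitude in $\Psi_1$ is $-g_j/\omega_j$. The overlap of these states, multiplied by the survival probability, gives

$$E=\Gamma\|\lambda\|^2+\int_0^\infty J(\omega)\,|\varphi(\omega)|^2\,\frac{d\omega}{\omega^2},\tag{3}$$

where $\|\lambda\|^2=\int_0^\infty\lambda^2ds$ and $J(\omega)=\sum_jg_j^2\delta(\omega-\omega_j)$. The second term is the number of phonons left in the gas.

Jumps of $\lambda$ are not essential. Averaging a sequence over delays between $0$ and $t_0$ makes it continuous and multiplies $\varphi$ by a factor of modulus at most one. By convexity, the loss term grows by at most $\Gamma t_0/2$.

Consider a uniform sheet of area $A$, density $n$ and chemical potential $\mu$, with Cs-Rb coupling constant $g$. With $\epsilon_k=k^2/2m$, one has $\omega_k^2=\epsilon_k(\epsilon_k+2\mu)$ and $g_k^2=g^2n\epsilon_k/(A\omega_k)$. For $A\to\infty$ this yields

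$$J(\omega)=\gamma\Big(1-\frac{\mu}{\sqrt{\omega^2+\mu^2}}\Big),\qquad\gamma=\frac{mg^2n}{2\pi}.\tag{4}$$

As a trapped example we take a uniform disc of radius $R$ with reflecting (Neumann) walls and the atom on its axis. The coupled modes have $k_j=x_j/R$, where $x_j$ are the positive zeros of the Bessel function $\mathrm J_1$. Their couplings are

$$g_j^2=\frac{2\gamma\,\epsilon_j}{mR^2\,\mathrm J_0(x_j)^2\,\omega_j}.$$

Table 1 lists the parameters used for illustration. They follow from $\mu=\sqrt{8\pi}\,a_{\rm Rb}n/(m\ell)$ and $g=2\sqrt\pi\,a/(m_r\ell)$, with $m_r$ the reduced mass. Since $mg$ is only moderately small, the efficiencies quoted below are values within the model and not predictions of that accuracy.

| $\ell$ (µm) | $n$ (µm⁻²) | $mg$ | $\mu$ (ms⁻¹) | $\gamma$ (ms⁻¹) | $\Gamma$ (ms⁻¹) |
|---|---|---|---|---|---|
| 0.341 | 6.04 | 0.587 | 0.3436 | 0.2421 | 0.028 |

**Table 1.** Parameters for $\omega_z=2\pi\times1$ kHz, peak density $n_0=10^{13}$ cm⁻³ and $a_{\rm Rb}=100\,a_0$. As in [5], we use $a=645\,a_0$ and $\Gamma=L_3n_0^2$ with $L_3=2.8\times10^{-25}$ cm⁶/s.

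## 3 Limits for extended gases and one-way transport

Let $J$ be a bounded function with $\int_0^\infty J\,d\omega/\omega^2<\infty$. The minimum of (3) over all real square-integrable $\lambda$ is

$$E_*=\frac\Gamma\pi\int_0^\infty\ln\Big(1+\frac{\pi J(\omega)}\Gamma\Big)\frac{d\omega}{\omega^2}.\tag{5}$$

Integrals of this type are known from optimal tracking in feedback control [16]. We derive the version needed here.

With $q=\pi J/\Gamma$, Parseval's identity turns (3) into

$$E=\frac\Gamma\pi\int_0^\infty\big(|\varphi-1|^2+q|\varphi|^2\big)\frac{d\omega}{\omega^2}.\tag{6}$$

Since $J$ is bounded, $E$ is continuous in the norm $\|\lambda\|$. For the lower bound it thus suffices to treat step functions of finite duration. The inequality $x-1\ge\ln x$, applied to $x=(1+q)|\varphi|^2$, gives

$$|\varphi-1|^2+q|\varphi|^2\ge\ln(1+q)+2G,\qquad G=\ln|\varphi|-\mathrm{Re}(\varphi-1).$$

In the upper half plane $\varphi(\zeta)$ is analytic and bounded. Hence $G$ is subharmonic and bounded above, and for $\eta>0$

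$$\frac{G(i\eta)}\eta\le\frac2\pi\int_0^\infty\frac{G(\omega)}{\omega^2+\eta^2}\,d\omega .$$

The left side vanishes as $\eta\to0$, because $G(\zeta)=O(|\zeta|^2)$. On the right, the bound $G\le|\varphi-1|^2/2$ permits the use of Fatou's lemma. Therefore $\int_0^\infty G\,d\omega/\omega^2\ge0$, which proves $E\ge E_*$.

Equality is reached by

$$\varphi_*(\zeta)=\exp\Big[\frac{i\zeta}\pi\int_0^\infty\frac{\ln(1+q(\omega))}{\omega^2-\zeta^2}\,d\omega\Big].$$

This function is analytic with $|\varphi_*|\le1$ in the upper half plane, and $|\varphi_*|^2=1/(1+q)$ on the real axis. The bracket in (6) thus equals $2\,\mathrm{Re}(1-\varphi_*)$. Poisson's formula and monotone convergence give

$$\frac2\pi\int_0^\infty\mathrm{Re}(1-\varphi_*)\frac{d\omega}{\omega^2}=\lim_{\eta\to0}\frac{1-\varphi_*(i\eta)}{\eta}=\frac{E_*}\Gamma .$$

In particular, $(\varphi_*-1)/\omega$ is square integrable. It is the $L^2$ limit of the Hardy-space functions $(\varphi_*-1)/(\omega+i\eta)$. By the Paley-Wiener theorem, $\varphi_*$ therefore arises through (2) from a function $\lambda_*$ supported on $s\ge0$. This function is real because $\varphi_*(-\omega)=\varphi_*(\omega)^*$. This proves (5).

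For the sheet, the restriction $0\le\lambda\le1$ costs nothing. The Bessel integral $\int_0^\infty\mathrm K_0(\mu t)\cos\omega t\,dt=\pi/(2\sqrt{\omega^2+\mu^2})$ brings the phonon number for (4) into the form

$$\frac{\mu\gamma}2\iint_{\mathbb R^2}\mathrm K_0(\mu|s-s'|)\,[\lambda(s)-\lambda(s')]^2\,ds\,ds'.$$

As $\mathrm K_0>0$, clipping $\lambda$ to $[0,1]$ increases neither term of (3). Clipped step approximations of $\lambda_*$ are thus sequences whose error tends to $E_*$.

To evaluate (5), put $\omega=\mu\tan\vartheta$ and $q_\infty=\pi\gamma/\Gamma$, and integrate by parts:

$$E_*=\frac{\Gamma}{\pi\mu}\int_0^{\pi/2}\frac{q_\infty\cos\vartheta\,d\vartheta}{1+q_\infty-q_\infty\cos\vartheta}=\frac\Gamma{\pi\mu}\Big[\Big(y+\frac1y\Big)\arctan y-\frac\pi2\Big],\tag{7}$$

where $y=\sqrt{1+2q_\infty}$. Table 1 gives $y=7.44$ and $E_*=0.242$. The optimal efficiency in an infinite sheet is thus 78.5%, compared with $e^{-\gamma/\mu}=49\%$ for sudden entry. Its closeness to the 80% of [3] is a coincidence.

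One-way sequences inherit this limit in a large disc, however long they last. For them $-d\lambda$ is a probability measure with characteristic function $\varphi$, and $\lambda(s)^2\le E/(\Gamma s)$. Any family with bounded $E$ is therefore tight. Along a subsequence with $R\to\infty$, $\lambda$ converges almost everywhere and $\varphi$ converges locally uniformly. The mode sums converge to the integral with (4) on compact frequency intervals. Fatou's lemma and (5) then give $\liminf E\ge E_*$.

A finite error also remains at every fixed size. From $1-\cos x\le\min(3x/4,2)$, a one-way sequence obeys

$$1-\mathrm{Re}\,\varphi(\omega_1)\le\frac{3\omega_1}4\int_0^{8/(3\omega_1)}\lambda\,ds\le\sqrt{3\omega_1/2}\;\|\lambda\| .$$

Keeping only the lowest mode in (3) and minimizing over $\|\lambda\|$, we obtain

$$E_{\text{one-way}}\ge\Big(\frac{\omega_1^2}{g_1^2}+\frac{3\omega_1}{2\Gamma}\Big)^{-1}.\tag{8}$$

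For $R=5$ µm we have $\omega_1=0.440$ ms⁻¹ and $g_1^2/\omega_1^2=0.220$. No one-way sequence then reaches 96.6%.

## 4 Optical potential as placeholder

Light can dress the gas before the atom arrives, so that no Cs atom is at risk. Suppose that potentials for Rb can be projected with wave numbers up to $k_c$, and let $\omega_c=\omega_{k_c}$. We slowly turn on the potential whose Fourier transform is $g$ for $k<k_c$. While the atom enters, we scale it by $1-\lambda$. The modes below $k_c$ then feel a constant force and stay in their displaced ground states.

No available light pattern acts on the modes above $k_c$. The best error is therefore governed by (3) with $J$ set to zero below $\omega_c$. For the infinite sheet it satisfies, for every $\tau>0$,

$$\frac{\Gamma}{\pi\omega_c}\ln\Big(1+\frac{\pi J(\omega_c)}\Gamma\Big)\le\inf E\le\frac{\Gamma\tau}2+\frac{\gamma}{3\omega_c^3\tau^2}.\tag{9}$$

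The lower bound follows from (5), since (4) increases with $\omega$. The upper bound follows from $\lambda=e^{-s/\tau}$, truncated at large $s$, for which $|\varphi|^2\to1/(1+\omega^2\tau^2)$.

For $k_c=4$ µm⁻¹ we have $\omega_c=6.18$ ms⁻¹. With $\tau=0.4$ ms, (9) gives $0.0047<\inf E<0.0078$. The efficiency rises above 99.2%, but the optical resolution leaves a finite error.

## 5 Inserting a single Cs atom into a trapped gas

### 5.1 Pre-dressing from the edge

We now use no additional light. Let the frequencies $0,\pm\omega_1,\pm\omega_2,\dots$ of the coupled modes be separated by at least $\Delta>0$, and let

$$B_1=2\sum_j\omega_j^{-1}<\infty,\qquad B_2=2\sum_j\omega_j^{-2}.$$

For the disc, $B_1$ is finite because $\omega_j$ grows like $j^2$. We can take $\Delta=\pi\sqrt{\mu/m}/R$, because the zeros of $\mathrm J_1$ are more than $\pi$ apart and $d\omega/dk\ge\sqrt{\mu/m}$.

We seek a weak, non-negative $\lambda$ with $\hat\lambda(\omega_j)=i/\omega_j$ for all $j$. By (2) and (3), such a sequence leaves no phonons. Following Ingham's method [17], we construct it with a window function.

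Let $\mathcal S$ be a symmetric, uniformly separated set of frequencies containing $0$ and all $\pm\omega_j$. Take a real, absolutely convergent series

$$Q(s)=\sum_{\nu\in\mathcal S}d_\nu e^{-i\nu s},\qquad d_\nu=i/\nu\quad\text{for }\nu=\pm\omega_j .$$

Choose a continuous window $w\ge0$ of unit area on $[0,T]$, and set

$$W_{\nu\nu'}=\hat w(\nu-\nu'),\qquad\rho=\sup_\nu\sum_{\nu'\ne\nu}|W_{\nu\nu'}| .$$

The matrix $W$ is Hermitian with unit diagonal, so $\|W-1\|\le\rho$ on both $\ell^1$ and $\ell^2$. For $\rho<1$ we define

$$\lambda(s)=w(s)\sum_{\nu\in\mathcal S}c_\nu e^{-i\nu s},\qquad c=W^{-1}d.\tag{10}$$

This function is real and satisfies $\hat\lambda(\nu)=(Wc)_\nu=d_\nu$, as required. The Neumann series gives $\|c-d\|_1\le\rho\|d\|_1/(1-\rho)$. Hence $0\le\lambda\le1$ provided that

$$\inf Q\ge\frac{\rho\,\|d\|_1}{1-\rho},\qquad w_{\max}\|d\|_1\le1-\rho .\tag{11}$$

Only loss contributes to the error, and

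$$E=\Gamma\|\lambda\|^2\le\Gamma w_{\max}\,c^\dagger Wc\le\frac{\Gamma w_{\max}\|d\|_2^2}{1-\rho}.\tag{12}$$

For an explicit sequence, take $\mathcal S=\{0,\pm\omega_j\}$ and $w=(2/T)\sin^2(\pi s/T)$. For $x=|\omega|T/2\pi\ge2$,

$$|\hat w(\omega)|=\frac{|\sin\pi x|}{\pi x(x^2-1)}\le\frac4{3\pi x^3}.$$

Summing over $\mathcal S$ gives $\rho\le1.1\,(2\pi/\Delta T)^3$ whenever $\Delta T\ge4\pi$.

Now choose $d_0=B_1/(1-2\rho)$. Then $\|d\|_1=2d_0(1-\rho)$ and $\inf Q\ge d_0-B_1=2\rho d_0$, so (11) holds for $T\ge4d_0$. For $T\ge\max(4\pi/\Delta,4d_0)$, the sequence (10) therefore leaves no phonons and has

$$\boxed{\;E\le\frac{2\Gamma\,(d_0^2+B_2)}{(1-\rho)\,T}\;}\tag{13}$$

The efficiency tends to one for every value of $\Gamma$.

In the disc with $R=5$ µm, the lowest frequencies are 0.440, 1.006 and 1.824 ms⁻¹. The inequality $\omega_j\ge\epsilon_j$ and Rayleigh's sum $\sum_jx_j^{-2}=1/8$ give $\sum_{j\ge4}\omega_j^{-1}<1.85$ ms. Hence $B_1<11.4$ ms and $B_2<15$ ms².

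For $T=1$ s we have $\rho<10^{-5}$, and (13) gives $E<0.0082$, or $F>99.1\%$. Until the final step $\lambda\le4d_0/T<0.046$, so the atom stays in the dilute tail of the sheet. The error is more than four times smaller than the one-way bound (8) for the same gas.

### 5.2 Smallest error at long durations

The $1/T$ law is optimal, and its coefficient can be found exactly. Assume in addition that the $\omega_j$ are linearly independent over the rationals. For the disc this holds for all but countably many $\mu$. Indeed, the functions $\omega_j(\mu)$ have distinct branch points, so each nontrivial finite combination has only isolated zeros.

Let $E_{\rm opt}(T)$ be the infimum of the error over all sequences of duration $T$. Then

$$\boxed{\;\lim_{T\to\infty}T\,E_{\rm opt}(T)=2\Gamma B_2=4\Gamma\sum_j\frac1{\omega_j^2}\;}\tag{14}$$

To derive this, put

$$P_r(s)=\sum_{j\le r}\frac2{\omega_j}\sin\omega_js,\qquad P_r^+=\max(P_r,0).$$

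The time average of $P_r^2$ is $B_{2,r}=2\sum_{j\le r}\omega_j^{-2}$. By Weyl's theorem the phases $\omega_js$ are jointly equidistributed, and shifting all of them by $\pi$ reverses the sign of $P_r$. The time average of $(P_r^+)^2$ is therefore $B_{2,r}/2$.

For the lower bound, it suffices to consider sequences with $E\to0$ as $T\to\infty$. By (3), $\varphi(\omega_j)\to0$ for each $j$, so $\int_0^T\lambda P_r\,ds\to B_{2,r}$. Since $\lambda\ge0$,

$$\int_0^T\lambda P_r\,ds\le\int_0^T\lambda P_r^+\,ds\le\|\lambda\|\sqrt{T\,[B_{2,r}/2+o(1)]}.$$

Hence $\liminf TE\ge2\Gamma B_{2,r}$ for every $r$.

For the upper bound, fix $\delta>0$ and choose $r$ with $\sum_{j>r}2/\omega_j<\delta$. Take an even polynomial $\chi$ within $\delta$ of $|x|$ on $[-B_1,B_1]$, and set

$$Q=P_\infty+\chi(P_r)+3\delta .$$

Then $Q\ge\delta$ and $|Q-2P_r^+|\le5\delta$, so that $\|d\|_2\le\sqrt{2B_2}+5\delta$.

The term $\chi(P_r)$ contains finitely many frequencies $\sum_jn_j\omega_j$, with integers $n_j$ whose sum is even. By independence, none of them equals any $\pm\omega_j$. Thus $Q$ has the form required in Sect. 5.1.

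Take $w=w_0(s/T)/T$, where $w_0\le1+\delta$ is a smooth window of unit area supported in $(0,1)$. Then $\rho\to0$, and (11) holds for large $T$. Equation (12) gives

$$\limsup TE\le(1+\delta)\,\Gamma\,(\sqrt{2B_2}+5\delta)^2 .$$

Letting $\delta\to0$ proves (14).

The optimal drive is thus approached by the half-wave rectified signal $2P_\infty^+/T$. At given $\Gamma$, the coefficient in (14) does not depend on the elastic coupling strength. For the disc above it is less than 0.84 ms.

### 5.3 Beyond Bogoliubov theory

Unit efficiency does not rely on weak coupling or on pinning the atom. We return to (1), with finitely many Rb atoms and a Cs atom that moves quantum mechanically in the plane. The in-plane potentials are confining, and the interaction potentials and $\Lambda$ are bounded but of arbitrary strength. For $0\le a\le1$, the operator $H_0+aV$ then has a discrete spectrum and a non-degenerate ground state [18].

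We also allow a loss factor $\lambda^p$ with any $p>1$. This covers a Gaussian Cs density of rms width $\sigma_z$ along $z$. In that case $\lambda=e^{-z^2/(\ell^2+2\sigma_z^2)}$ and $p=2(\ell^2+2\sigma_z^2)/(\ell^2+4\sigma_z^2)>1$.

Under these assumptions, **the supremum of $F$ over all sequences equals one.**

Fix $\delta>0$ and ignore the loss for the moment. By the adiabatic theorem [19], a slow ramp takes $\Psi_0$ close to $\Psi_1$. Since $V$ is bounded, the ramp can be approximated by finitely many steps of heights $a_k\in[0,1]$ and durations $\tau_k$. We choose them so that the final overlap exceeds $1-\delta$ in modulus, and put $\tau=\sum_k\tau_k$.

Next choose $\eta\in(0,1)$ with $\|\Lambda\|\eta^{p-1}\tau<2\delta$. With $h=\tau_k/(\eta M)$, Trotter's formula [18] gives the strong limit

$$e^{-i(H_0+a_kV)\tau_k}=\lim_{M\to\infty}\Big[e^{i(1-\eta)H_0h}\,e^{-i(H_0+\eta a_kV)h}\Big]^M.\tag{15}$$

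The second factor is a short visit to the edge, at $\lambda=\eta a_k$.

The first factor runs the free evolution backwards. As is customary in control theory [20], we replace it by waiting. Because the spectrum is discrete, there are times $t_l\to\infty$ with $e^{-iH_0t_l}\to1$ strongly [21]. Waiting at $\lambda=0$ for $t_l-(1-\eta)h$ therefore reproduces this factor in the limit.

Finite products of strongly convergent unitaries converge strongly. Taking first $M$ and then $l$ large, we obtain a sequence whose loss-free final state is within $\delta$ of that of the step ramp.

This sequence has $\int\lambda^p\,ds\le\eta^{p-1}\tau$. The lossy evolution is a contraction, so by Duhamel's formula restoring the loss changes the final state by at most $\frac12\|\Lambda\|\eta^{p-1}\tau<\delta$. Hence $\sqrt F>1-3\delta$, which proves the statement.

Strong convergence also implies trace-norm convergence for any fixed density matrix. The construction therefore reproduces the outcome of any loss-free ramp for a thermal gas as well. Unlike (13), it gives no useful bound on the duration.

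### 5.4 Three-dimensional clouds

Finally, we consider a condensate $\psi>0$ in an arbitrary harmonic trap, as formed by a crossed dipole trap. With $m=1$ the potential is $|\nabla\Phi|^2/2$, where $\Phi=\frac12\sum_i\Omega_ix_i^2$.

In Bogoliubov theory, a pinned atom at $\mathbf x$ has mode couplings and loss rate

$$f_j(\mathbf x)=\kappa_j\,\psi\,(u_j+v_j),\qquad\Gamma(\mathbf x)=L_3\psi^4 .$$

Here $(u_j,v_j)$ are real mode functions of frequency $\omega_j>0$. The factors $\kappa_j$ contain the coupling constant and an arbitrary ultraviolet cutoff with $\sum_j\sup|f_j|^2<\infty$.

The atom may follow any path $\mathbf x(s)$, with no limit on its speed, and may wait outside the gas. For a target position $\mathbf x_0$, the analogue of (3) is

$$E=\int\Gamma(\mathbf x(s))\,ds+\|\alpha-\beta\|_2^2,$$

where $\alpha_j=-i\int f_j(\mathbf x(s))e^{-i\omega_js}ds$ and $\beta_j=-f_j(\mathbf x_0)/\omega_j$. We show that **$\inf E=0$ for every trap and every target position.**

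The argument needs the following property of the modes:

(P) A combination $(u,v)$ of modes of one frequency $\omega>0$ with $u+v=O(\psi^3)$ vanishes identically.

Assume (P) for now. Let $\mathcal C\subset\ell^2\times\mathbb R$ be the closed convex cone generated by $(0,1)$ and by the vectors

$$\Big(\big(-if_j(\mathbf x)e^{-i\omega_js}\big)_j\,,\ \Gamma(\mathbf x)\Big),\qquad\mathbf x\in\mathbb R^3,\ s\ge0 .$$

A short visit to $\mathbf x$ at time $s$ produces this displacement and loss per unit time. By recurrence of the phases $\omega_jt$, waiting times can be chosen so that the displacements of successive visits add to any accuracy. Every $(\alpha,l)\in\mathcal C$ can therefore be approached by paths with displacement $\alpha$ and integrated loss at most $l$. It remains to show that $(\beta,0)\in\mathcal C$.

Suppose that this fails. The separation theorem then provides $\xi\in\ell^2$ and $C\ge0$ with $\mathrm{Re}\sum_j\xi_j\beta_j>0$ and

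$$C\,\Gamma(\mathbf x)+\mathrm{Re}\sum_ji\,\xi_jf_j(\mathbf x)e^{-i\omega_js}\ge0$$

for all $\mathbf x$ and all $s\ge0$. The coefficients of a non-negative, absolutely convergent trigonometric series are bounded by its mean. Thus, for each frequency $\omega$,

$$\Big|\sum_{\omega_j=\omega}\xi_jf_j(\mathbf x)\Big|\le2CL_3\,\psi(\mathbf x)^4 .$$

By (P) each of these sums vanishes everywhere, in particular at $\mathbf x_0$. Hence $\sum_j\xi_j\beta_j=0$, a contradiction.

We prove (P) with the weighted commutator method of Froese and Herbst [22]. The vector $Y=(u,v)$ solves

$$(-\nabla^2+|\nabla\Phi|^2)\,Y=\mathcal BY$$

with a bounded matrix $\mathcal B$, and $\psi$ solves an equation of the same type. For any $0<a<1$, the function $e^{-a\Phi}$ is a supersolution outside a large ball. The comparison principle and interior estimates show that $\psi$, $Y$, $\nabla Y$ and $\nabla^2Y$ are $O(e^{-a\Phi})$. By hypothesis, $u+v=O(e^{-3a\Phi})$.

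The Bogoliubov equations give $\omega(u-v)=\mathcal L(u+v)$, where $\mathcal L=\frac12(-\nabla^2+|\nabla\Phi|^2)+3g_{\rm Rb}\psi^2-\mu$. We integrate by parts with a smooth spatial cutoff and then remove the cutoff. For $\sigma<2$ this yields

$$\omega\,\|e^{\sigma\Phi}(u-v)\|^2=\big\langle\mathcal L\,e^{2\sigma\Phi}(u-v),\,u+v\big\rangle<\infty ,$$

since the last integrand is bounded by a polynomial times $e^{(2\sigma-4a)\Phi}$.

Let $\sigma_*$ be the supremum of all $\sigma$ with $e^{\sigma\Phi}Y\in L^2$. We have just shown that $\sigma_*\ge2$. For $\sigma<\sigma_*$, the equation gives the same weighted integrability for the first two derivatives of $Y$.

For a real weight $\theta$, put $h=e^\theta Y$. Then $(S+D)h=\mathcal Bh$, where $S=-\nabla^2+|\nabla\Phi|^2-|\nabla\theta|^2$ is symmetric and $D=2\nabla\theta\cdot\nabla+\nabla^2\theta$ is antisymmetric. From $\|(S+D)h\|^2\ge\langle h,[S,D]h\rangle$ we obtain

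$$\|\mathcal B\|^2\|h\|^2\ge\int4\theta''(\nabla h^*,\nabla h)+\big[4\theta''(\nabla\theta,\nabla\theta)-4\Phi''(\nabla\theta,\nabla\Phi)-\nabla^4\theta\big]|h|^2,\tag{16}$$

where double primes denote Hessians.

First take $\theta=\sigma\Phi+\frac M2\ln(1+\Phi/M)$, with $3/2\le\sigma<\sigma_*$ and $M\ge1$. The extra weight is polynomial, so all integrals converge. This choice has three properties:

- The gradient is $\nabla\theta=\tilde\sigma\nabla\Phi$ with $\tilde\sigma\ge\sigma$.
- The Hessian obeys $\theta''\ge(\sigma-\frac14)\Phi''$, because $\nabla\Phi\otimes\nabla\Phi\le2\Phi\,\Phi''$.
- We have $|\nabla^4\theta|\le C_0$ with $C_0$ independent of $M$.

The bracket in (16) is thus at least $5\sum_i\Omega_i^3x_i^2-C_0$. At least half of $\|h\|^2$ must then lie in a ball independent of $M$, where $h$ is uniformly bounded. Letting $M\to\infty$ gives $e^{(\sigma+1/2)\Phi}Y\in L^2$. Hence $\sigma_*=\infty$.

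Now take $\theta=\sigma\Phi$ in (16). The uncertainty relation gives

$$\|\mathcal B\|^2\|h\|^2\ge4\sigma\sum_i\Big(\Omega_i\|\partial_ih\|^2+(\sigma^2-1)\Omega_i^3\|x_ih\|^2\Big)\ge4\sigma\sqrt{\sigma^2-1}\sum_i\Omega_i^2\,\|h\|^2 .$$

For large $\sigma$ this forces $h=0$, which proves (P).

## 6 Conclusions and outlook

Three-body loss sets no fundamental limit on the insertion of a single atom into a trapped condensate. In a flat gas, one-way transport is bounded by (7) and (8). Pre-dressing leaves no phonons and lowers the error in proportion to $1/T$, with the optimal coefficient (14). Unit efficiency persists for the full many-body dynamics of the sheet and, in Bogoliubov theory, for three-dimensional harmonic traps.

An experiment will meet further limits. The mode frequencies must be known to much better than $1/T$, and the modes must stay coherent for that time. If damping broadens the lines into a continuous $J$, the bound (5) applies again. The placeholder of Sect. 4 avoids both requirements.

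The quoted percentages also neglect transverse excitation of the sheet, which calls for a final step of finite duration $t_0$. This adds at most $\Gamma t_0/2$ to the error, or 0.014 per millisecond for Table 1, and the cost falls with the square of the density. Small, dilute and cold condensates are therefore the natural setting for a first test. Such a test would prepare a single dressed impurity with almost its whole lifetime still available.

## References

1. F.M. Cucchietti, E. Timmermans, Phys. Rev. Lett. **96**, 210401 (2006)
2. H.T. Ng, S. Bose, Phys. Rev. A **78**, 023610 (2008)
3. N. Spethmann, F. Kindermann, S. John, C. Weber, D. Meschede, A. Widera, Appl. Phys. B **106**, 513 (2012), arXiv:1109.1639
4. N. Spethmann et al., Phys. Rev. Lett. **109**, 235301 (2012)
5. D. Mayer et al., J. Phys. B **52**, 015301 (2019), arXiv:1805.01313
6. T. Hewitt, T. Bertheas, M. Jain, Y. Nishida, G. Barontini, arXiv:2310.02771
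7. S. Hiebel, J. Feß, S. Burgardt, A. Widera, arXiv:2612.22540
8. D. Boyanovsky, D. Jasnow, X.-L. Wu, R.C. Coalson, arXiv:1907.08324
9. M. Will, M. Fleischhauer, arXiv:2304.14490
10. A. Chakrabarti, I. Mazets, T.-N. Xu, X. Chen, G. Kurizki, arXiv:2109.13647
11. C. Ortega-Taberner, E. O'Neill, P. Eastham, arXiv:2603.09913
12. P. Kwiat, H. Weinfurter, T. Herzog, A. Zeilinger, M.A. Kasevich, Phys. Rev. Lett. **74**, 4763 (1995)
13. C. Draeger, M. Fink, Phys. Rev. Lett. **79**, 407 (1997)
14. L. Pandolfi, E. Priola, J. Zabczyk, SIAM J. Control Optim. **51**, 629 (2013)
15. N. Boussaïd, M. Caponigro, T. Chambrion, arXiv:1302.0815
16. J. Chen, S. Hara, G. Chen, IEEE Trans. Autom. Control **48**, 1320 (2003)
17. A.E. Ingham, Math. Z. **41**, 367 (1936)
18. M. Reed, B. Simon, *Methods of Modern Mathematical Physics*, Vol. I, Sect. VIII.8, and Vol. IV, Sects. XIII.12 and XIII.14 (Academic Press)
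19. T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950)
20. V. Jurdjevic, H.J. Sussmann, J. Differ. Equations **12**, 313 (1972)
21. P. Bocchieri, A. Loinger, Phys. Rev. **107**, 337 (1957)
22. R. Froese, I. Herbst, Commun. Math. Phys. **87**, 429 (1982)
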